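\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Be}{\mathfrak{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\Bord}{\Omega F}
\newcommand{\wk}{\rightharpoonup}

\begin{document}

\title[Viterbo's Theorem without Convexity]{Viterbo's Theorem for Semi-Infinite Cycles without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipyanskiy identified the bordism groups of semi-infinite cycles for the Hamiltonian $\frac12|p|^2$ on $T^*M$ with the bordism groups of the free loop space of $M$. Working with loops of mixed regularity, we extend this to continuous Hamiltonians that need not be convex. For convex Hamiltonians we compute the groups below every action level. We show that the isomorphism can fail for smooth superlinear Hamiltonians, and that for a class of radial Hamiltonians our hypothesis is necessary and sufficient. We also show that the original completion of the loop space carries no cycles where convexity fails.
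\end{abstract}

\maketitle

\section{Introduction}

Floer homology \cite{Flo} is a Morse theory for functionals whose critical points have infinite index and coindex. Atiyah \cite{Ati} proposed to think of its classes as cycles of half the dimension of the ambient space. Lipyanskiy \cite{Lip} found axioms that force such cycles to have compact intersections, and used them to define Floer bordism groups $\Bord_*$. The theory was developed further in \cite{Lip2} and \cite{Suw}. One of its attractions is that the functional only has to be continuous.

Let $M$ be a closed Riemannian manifold of positive dimension and let $\Lambda(M)$ be its free loop space. By a Hamiltonian we mean a \emph{continuous} function $H:S^1\times T^*M\to\R$. Its action is
$$\LL_H(q,p)=\int_{S^1}p\cdot\dot q-\int_{S^1}H(t,q,p).$$
Let $\Be_s$ be the space of loops in $T^*M$ with $q$ of Sobolev class $L^2_s$ and $p$ of class $L^2_{1-s}$. The main result of \cite{Lip} is the following bordism version of Viterbo's theorem.

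\begin{theorem}[Lipyanskiy]\label{old}
For $H=\frac12|p|^2$, pullback along the projection $\pi(q,p)=q$ is an isomorphism $\pi^*:\Omega_*(\Lambda(M))\to\Bord_*(\Be_1,\LL_H)$.
\end{theorem}

The proof rests on writing this particular action as a difference of two squares. We know of no computation for other Hamiltonians on the cotangent bundle of a closed manifold. In classical Floer homology, by contrast, Viterbo's theorem \cite{Vit,SW,AS} holds for a large class of smooth Hamiltonians, and in the convex case it respects the action filtration. The purpose of this paper is to find out how far Theorem \ref{old} extends.

We will see that on $\Be_1$ it cannot extend beyond convex Hamiltonians. We therefore use the spaces $\Be_s$ with $\frac12<s<1$, which were studied by Asselle and Starostka \cite{ASt1,ASt2}. Consider the following conditions, all uniform in $(t,q)$.

\medskip\noindent
(H1) $|H|=o(|p|^{2/(2s-1)})$ as $|p|\to\infty$.\\
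(H2) $H/|p|\to\infty$ as $|p|\to\infty$.\\
(H3) There is a $C$ with $H(t,q,\lambda p)\geq\lambda\,(H(t,q,p)-C)$ for all $p$ and all $\lambda\geq1$.
\medskip

Condition (H1) makes the action continuous on $\Be_s$. It allows quadratic growth for every $s$, and any given polynomial growth for $s$ near $\frac12$. Condition (H3) holds if $H$ is convex in $p$. It also holds if $H$ is $C^1$ and $p\cdot\partial_pH-H$ is bounded below, and it survives adding any bounded continuous function to $H$. In particular the Hamiltonians of \cite{AS}, and those of \cite{AF} that have polynomial growth, satisfy all three conditions for suitable $s$.

Intersection with the zero section $\{p=0\}$ defines a homomorphism
$$i^*:\Bord_*(\Be_s,\LL_H)\to\Omega_*(\Lambda(M)).$$
Here is our main result.

\begin{theorem}\label{main}
Let $\frac12<s<1$ and let $H$ satisfy (H1) and (H2). Then $i^*$ is split surjective. If $H$ also satisfies (H3), then $i^*$ is a grading preserving isomorphism.
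\end{theorem}

For convex Hamiltonians we can say more, and linear growth is allowed. For $b\in\R\cup\{\infty\}$, let $\Bord^{<b}_*$ be defined using cycles and bordisms on which $\sup\LL_H<b$. Let $O\subset S^1\times TM$ be the set of $(t,q,v)$ such that $H(t,q,p)-p\cdot v\to\infty$ as $|p|\to\infty$. On $O$ we have the Lagrangian $L(t,q,v)=\max_p(p\cdot v-H(t,q,p))$. Put
$$\Lambda^{<b}_H=\Big\{q\in C^1(S^1,M):\ (t,q,\dot q)\in O\text{ for all }t,\ \int_{S^1} L(t,q,\dot q)<b\Big\}.$$

\begin{theorem}\label{filtered}
Let $\frac12<s<1$. Suppose that $H$ satisfies (H1), is convex in $p$, and tends to $\infty$ with $|p|$. For all $b\in\R\cup\{\infty\}$ there are grading preserving isomorphisms
$$j^*:\Bord^{<b}_*(\Be_s,\LL_H)\to\Omega_*(\Lambda^{<b}_H),$$
compatible with increasing $b$. The composite of $j^*$ with the natural map to $\Omega_*(\Lambda(M))$ is $i^*$.
\end{theorem}

No smoothness, strict convexity or nondegeneracy is assumed, and no value of $b$ is excluded. For instance, $H=a|p|$ gives the bordism of the space of loops of speed less than $a$, even if $a$ is the length of a closed geodesic.

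One would like to remove (H3) from Theorem \ref{main}. This is impossible.

\begin{theorem}\label{sharp}
Let $\frac12<s<1$ and $M=\R^m/\Z^m$ with $m\geq4$. Let $H=h(|p|)$ satisfy (H1) and $\liminf_{\rho\to\infty}h(\rho)/\rho^2>0$. Then $i^*$ is an isomorphism if and only if (H3) holds. If (H3) fails, $\Bord_{-1}(\Be_s,\LL_H)$ is uncountable.
\end{theorem}

For example, the isomorphism fails for the smooth Hamiltonian $|p|^2(2+\cos|p|)$. The range of $s$ cannot be enlarged either. For $s\leq\frac12$ the loops $q$ need not be continuous, and at the other endpoint we have:

\begin{theorem}\label{endpoint}
Give $\Be_1$ the polarization and weak topology of \cite{Lip}, and let $|H|=O(1+|p|^2)$.

(a) If a cycle for $\LL_H$ passes through $(q,p)$, then $H(t,q(t),\cdot)$ is convex for every $t$. In particular, $\Bord_*(\Be_1,\LL_H)=0$ for $H=\frac12|p|^2+e^{-|p|^2}$.

(b) Suppose that $H-c_0|p|^2$ and $c_1|p|^2-H$ are convex in $p$ for some $c_0,c_1>0$, and that $H(t,q,\lambda p)-\lambda H(t,q,p)$ is convex in $p$ for all $\lambda\geq1$. Then the conclusion of Theorem \ref{old} holds for $H$.
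\end{theorem}

Part (b) covers the energy of a Finsler metric plus arbitrary terms that are affine in $p$. We leave open the case of a general convex Hamiltonian on $\Be_1$, and we do not compute the filtered groups of nonconvex Hamiltonians.

For $s<1$ the fibers of $\pi$ are not cycles, and rescaling them, which is the homotopy used in \cite{Lip}, does not preserve the polarization. We show first that cycles may be allowed to slant with respect to the polarization without changing the groups. For convex $H$ we then cut a cycle by a smooth approximation to the equation $\dot q=\partial_pH$. The solution set is compact, and the rest of the cycle can be pushed off to infinity below the given action level. The use of $\dot q=\partial_pH$ to obtain a filtered map is due to Abbondandolo and Schwarz \cite{AS2}, in the setting of the Floer equation. For $H=\frac12|p|^2$ it is the equation used in \cite{Lip}. Finally, a rescaling reduces Theorem \ref{main} to the convex case.

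The closest earlier work on $\Be_s$ is \cite{ASt2}. It constructs a Morse complex over $\Z_2$ for $\frac12<s<\frac34$ and for smooth nondegenerate Hamiltonians that are quadratic at infinity, and it sketches an isomorphism with loop space homology. Our polarization, and the compactness of commutators behind it, follow the same idea as the essential subbundle constructed there. In the classical theory, continuous Hamiltonians have been treated by Groman \cite{Gro} through smooth approximations. For stable homotopy versions of Viterbo's theorem and for the role of orientations, see \cite{Coh,Kra,Abo,Bla}. As in \cite{Lip}, our orientations come from a global splitting of the tangent bundle, and no local coefficients appear.

\section{Loops of Mixed Regularity}

Until Section \ref{last} we fix $\frac12<s<1$, write $\Be=\Be_s$, and assume (H1). Embed $M$ isometrically in $\R^N$ and identify $T^*M$ with $TM\subset\R^{2N}$. Let $r$ be the nearest point retraction of a tubular neighborhood onto $M$. For $q\in M$, the map $\Pi_q=dr(q)$ is the orthogonal projection onto $T_qM$.

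Let $S^1=\R/\Z$ and $\langle n\rangle=(1+4\pi^2n^2)^{1/2}$. The norm of $L^2_\alpha=L^2_\alpha(S^1,\R^N)$ is given by $\|f\|_\alpha^2=\sum\langle n\rangle^{2\alpha}|\hat f(n)|^2$. Unlabelled norms and inner products of functions are those of $L^2_{1-s}$. We use the following standard facts \cite{RS}.
\begin{itemize}
\item Multiplication $L^2_\beta\times L^2_\alpha\to L^2_\alpha$ is bounded if $\beta>\frac12$ and $|\alpha|\leq\beta$. Also $\|fg\|_s\leq \mathrm{const}\,(\|f\|_\infty\|g\|_s+\|f\|_s\|g\|_\infty)$.
\item For $\beta>\frac12$, composition with a smooth function is a smooth map on $L^2_\beta$ and is bounded on bounded sets.
\item The inclusions $L^2_s\subset C^0\subset L^2_{s-1}$ are compact, and the inclusion $L^2_{1-s}\subset L^{2/(2s-1)}$ is bounded.
\end{itemize}

Let $\Lambda_s\subset L^2_s$ be the Hilbert manifold of loops in $M$. The inclusions $C^1(S^1,M)\subset\Lambda_s\subset C^0(S^1,M)$ are homotopy equivalences, so any of these spaces can serve as $\Lambda(M)$. Over $\Lambda_s$ we have the mutually dual Hilbert bundles
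$$E_q=\Pi_qL^2_{1-s},\qquad E'_q=\Pi_qL^2_{s-1},$$
and $\dot q\in E'_q$. The space $\Be$ is the total space of $E$. It inherits a weak topology and a notion of bounded set from $L^2_s\times L^2_{1-s}$. Every bounded sequence in $\Be$ has a subsequence that converges weakly in $\Be$.

Let $B:L^2_{s-1}\to L^2_{1-s}$ be the Fourier multiplier $\langle n\rangle^{2s-2}$, so that $\langle p,Bw\rangle=\int p\cdot w$. Put
$$Gq=B\dot q+q.$$
This is an isomorphism $L^2_s\to L^2_{1-s}$, and $\int G\xi\cdot\xi=\int|\xi|^2$. For $z=(q,p)$ we use the linear coordinates $z^\pm=p\pm Gq$.

Three pieces of notation will be in constant use. If $f_i\wk f$ weakly, we write $\delta f_i=f_i-f$. We write $f_i\approx g_i$ if $f_i-g_i\to0$ in norm. For operators, $T\equiv T'$ means that $T-T'$ is compact.

Suppose that $z_i\wk z$ in $\Be$. Then $q_i\to q$ uniformly and $p_i\to p$ in measure, and the functions $H(t,q_i,p_i)$ are uniformly integrable by (H1). So $\int H$ is sequentially weakly continuous. It follows that $\LL_H$ is continuous, that it is bounded on bounded sets, and that
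\begin{equation}\label{defect}
\begin{split}
\LL_H(z_i)-\LL_H(z)&=\langle\delta p_i,G\delta q_i\rangle+o(1)\\
&=\tfrac14\big(\|\delta z_i^+\|^2-\|\delta z_i^-\|^2\big)+o(1).
\end{split}
\end{equation}

\begin{lemma}\label{comm}
Let $A,A'$ be loops of matrices of class $L^2_s$.

(a) $GA\equiv AG$ as operators $L^2_s\to L^2_{1-s}$.

(b) If $|A(t)\xi|\leq|A'(t)\xi|$ for all $t,\xi$, and $w_i\wk0$ in $L^2_{1-s}$, then $\|Aw_i\|\leq\|A'w_i\|+o(1)$.
\end{lemma}
\begin{proof}
Let $T:L^2_\alpha\to L^2_{\alpha-d}$ be a Fourier multiplier whose symbol satisfies $g(n+1)-g(n)=O(\langle n\rangle^{d-1})$, where $|\alpha|,|\alpha-d|\leq s$. If $A$ is a trigonometric polynomial, $[T,A]$ has order $d-1$ and is compact. The norm of $[T,A]$ is bounded by a multiple of $\|A\|_s$, so $[T,A]$ is compact for all $A$. Taking $T=G$ gives (a). Taking the isometry $T:L^2_{1-s}\to L^2$ with symbol $\langle n\rangle^{1-s}$ gives $\|Aw_i\|=\|ATw_i\|_{L^2}+o(1)$, and (b) follows.
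\end{proof}

\begin{lemma}\label{para}
Let $q_i\wk q$ in $L^2_s$ and $w_i\wk w$ in $L^2_{1-s}$. Let $F$ be a smooth matrix valued function defined near the image of $q$. Then $F(q_i)\wk F(q)$, $F(q_i)w_i\wk F(q)w$, and
$$\delta F(q_i)\approx dF(q)\delta q_i,\qquad\delta(F(q_i)w_i)\approx F(q)\delta w_i.$$
The derivative of $F(q)w$ with respect to $q$ is a compact operator $L^2_s\to L^2_{1-s}$.
\end{lemma}
\begin{proof}
The Taylor remainder of $F(q_i)$ at $q$ is the product of a bounded sequence in $L^2_s$ with $\delta q_i\otimes\delta q_i$. The latter has norm $O(\|\delta q_i\|_\infty\|\delta q_i\|_s)=o(1)$. For the other claims, take $\frac12<\beta<s$. The multiplication operator $F(q)$ on $L^2_{1-s}$ depends smoothly on $q\in L^2_\beta$, and the inclusion $L^2_s\subset L^2_\beta$ is compact.
\end{proof}

The map $R(q,p)=(r(q),dr(q)p)$ is a smooth retraction onto $\Be$, defined when $q$ stays near $M$. By Lemmas \ref{comm} and \ref{para} it preserves weak convergence $z_i\wk z=(q,p)$, and
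\begin{equation}\label{retr}
\delta(Rz_i)^\pm\approx dr(q)\,\delta z_i^\pm,\qquad (D_zR\,\zeta)^\pm\equiv dr(q)\,\zeta^\pm.
\end{equation}
In particular, for a weakly convergent sequence in $\Be$,
\begin{equation}\label{tang}
\delta z_i^\pm\approx\Pi_q\delta z_i^\pm.
\end{equation}

\begin{lemma}\label{iso}
The maps $G_q=\Pi_qG:T_q\Lambda_s\to E_q$ and $\Pi_qB:E'_q\to E_q$ are isomorphisms. If $q$ is $C^1$, so is $\Pi_q(\partial_t+1):T_q\Lambda_s\to E'_q$.
\end{lemma}
\begin{proof}
Write $\Pi=\Pi_q$ and $\Pi^\perp=1-\Pi$. The operator $T=\Pi G\Pi+\Pi^\perp G\Pi^\perp$ is a compact perturbation of $G$ and satisfies $\int T\xi\cdot\xi=\int|\xi|^2$. So it is invertible, and so is its block $G_q$. The same argument applies to $\partial_t+1$. In that case the perturbation is multiplication by a continuous matrix, so elements of the kernel are $C^1$ and the integral makes sense. Finally, $E_q$ is dual to $E_q'$ and $\int(\Pi B\Psi)\cdot\Psi=\|\Psi\|_{s-1}^2$ for $\Psi\in E'_q$. So $\Pi B$ is the Riesz isomorphism.
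\end{proof}

\section{Floer Bordism in Mixed Regularity}

\subsection{Polarization and Axioms}
A tangent vector $(\xi,\eta)$ to $\Be$ at $(q,p)$ is determined by $(\xi,\Pi_q\eta)\in T_q\Lambda_s\oplus E_q$. By Lemma \ref{para}, $\eta-\Pi_q\eta$ depends compactly on $\xi$. We polarize $\Be$ by the splitting
$$T^\pm\Be=\{(\xi,\eta):\Pi_q\eta=\pm G_q\xi\}.$$
Up to compact terms, the Hessian of $\int p\cdot\dot q$ is positive on $T^+\Be$ and negative on $T^-\Be$. If we identify both summands with $T_q\Lambda_s$, the projections are $\pi^\pm(\xi,\eta)=\frac12(\xi\pm G_q^{-1}\Pi_q\eta)$. This makes $(\Be,\LL_H)$ a Floer space in the sense of \cite{Lip}.

Let $\sigma=(q,p):P\to\Be$ be a smooth map from a separable Hilbert manifold, possibly with boundary. The axioms of \cite{Lip} require the following.
\begin{enumerate}
\item The action is bounded above on $\sigma(P)$, and $\sigma(x_i)\wk z$ implies $\liminf\LL_H(\sigma(x_i))\leq\LL_H(z)$.
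\item Sequences of bounded action in $\sigma(P)$ have weakly convergent subsequences.
\item If $\sigma(x_i)\wk z$ and $\LL_H(\sigma(x_i))\to\LL_H(z)$, then a subsequence of $x_i$ converges.
\item $\pi^+D\sigma$ is compact and $\pi^-D\sigma$ is Fredholm.
\end{enumerate}
We regroup the first three and relax the fourth.

\begin{definition}
The map $\sigma$ is a \textbf{chain} if it satisfies:

(C1) $\sigma$ is bounded on each set $\{\LL_H\circ\sigma\geq a\}$.

(C2) If $\sigma(x_i)\wk z$ and $\limsup\LL_H(\sigma(x_i))\geq\LL_H(z)$, then a subsequence of $x_i$ converges.

(C3) At each $x\in P$, the operator $Dq:T_xP\to T_q\Lambda_s$ is Fredholm and $Dp\equiv-c\,GDq$ for some number $c=c(x)>0$, the \textbf{slope}.

A chain is \textbf{straight} if its slope is everywhere $1$. A \textbf{cycle} is a chain without boundary.
\end{definition}

Since $\LL_H$ is continuous and bounded on bounded sets, (1)--(3) together are equivalent to (C1) and (C2). For example, a sequence violating (1) would have a convergent subsequence by (C2), contradicting continuity. The formula for $\pi^\pm$ shows that (4) is equivalent to (C3) with $c=1$, and in that case $\pi^-D\sigma\equiv Dq$. So the straight chains are exactly the semi-infinite cycles of \cite{Lip}, with or without boundary.

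By \eqref{defect}, only (C1) depends on $H$. When verifying (C2) we always pass first to a subsequence along which the $\limsup$ is a limit.

Chains are graded by the index of $Dq$ and are oriented by orienting $\det Dq$. The group $\Bord^{<b}_k(\Be,\LL_H)$ is the monoid of oriented straight cycles of index $k$ under disjoint union, modulo the boundaries of oriented straight chains. All of these are required to have $\sup\LL_H\circ\sigma<b$. For $b=\infty$ this is the group $\Bord_k$ of \cite{Lip}. In what follows, orientations are always carried along homotopies.

\subsection{Straightening}

\begin{lemma}\label{straight}
The group $\Bord^{<b}_*(\Be,\LL_H)$ does not change if all chains are used in place of straight ones.
\end{lemma}
\begin{proof}
For small $\ep>0$ we construct a smooth homotopy $\Theta_\tau:\Be\to\Be$, $0\leq\tau\leq1$, with $\Theta_0=\mathrm{id}$ and $\LL_H\circ\Theta_\tau\leq\LL_H+\ep$. For each chain $\sigma$, the map $\Sigma(x,\tau)=\Theta_\tau\sigma(x)$ will satisfy (C1)--(C3). Its slope will be $1$ wherever $\tau=1$ or $\sigma$ has slope $1$. This suffices. Indeed, every cycle $\sigma$ is then bordant to the straight cycle $\Theta_1\sigma$, by a straight bordism if $\sigma$ is straight, and $\Theta_1$ turns every bordism relation into a straight one.

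Take $\ep$ so small that for $y\in M$, $\tau\in[0,1]$, $|y'-y|\leq\ep\tau$ and $\xi\in T_yM$,
\begin{equation}\label{near}
(1-\tau/2)|\xi|\leq|dr(y')\xi|\leq(1+\tau/2)|\xi|.
\end{equation}
Let $J_n$ be the projection onto the Fourier modes of order at most $n$. Given $z\in\Be$, $\tau\in[0,1]$ and a finite convex combination $J$ of the $J_n$, define $\tilde z=(\tilde q,\tilde p)$ by
$$\tilde z^-=z^-,\qquad\tilde z^+=z^+-\tau(1-J)z^+.$$
We claim that for each bounded subset of $\Be$ there is an $n_0$ such that, on that subset,
\begin{equation}\label{small}
\|\tilde q-q\|_\infty\leq\ep\tau,\qquad\LL_H(R\tilde z)\leq\LL_H(z)+\ep
\end{equation}
whenever $J$ involves only $n\geq n_0$.

The first inequality holds because $\tilde q-q=-\frac\tau2(1-J)G^{-1}z^+$, and $1-J_n$ tends to zero in norm as an operator $L^2_s\to C^0$. If the second fails, it fails for a sequence $z_i\wk z$ with parameters $\tau_i$ and $J^{(i)}$, where $J^{(i)}$ involves only $n\geq i$. Then $\tilde z_i\wk z$. The operator $1-\tau_i(1-J^{(i)})$ has norm at most $1$, so $\|\delta\tilde z_i^+\|\leq\|\delta z_i^+\|+o(1)$. Now \eqref{retr}, \eqref{tang} and Lemma \ref{comm}(b) give
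$$\|\delta(R\tilde z_i)^+\|\leq\|\delta z_i^+\|+o(1),\qquad\delta(R\tilde z_i)^-\approx\delta z_i^-.$$
By \eqref{defect}, $\LL_H(R\tilde z_i)\leq\LL_H(z_i)+o(1)$. This contradiction proves the claim.

Choose a smooth partition of unity $\chi_k$ on $[0,\infty)$ with $\chi_k$ supported in $(k-1,k+1)$. Put
$$J=J_z=\sum_k\chi_k(\|q\|_s^2+\|p\|^2)\,J_{n_k},$$
with the $n_k$ so large that \eqref{small} holds everywhere. Define $\Theta_\tau(z)=R\tilde z$. We check the axioms for $\Sigma$.

\medskip\noindent
(C1): This follows from \eqref{small}, since $\Theta$ is bounded on bounded sets.

\medskip\noindent
(C2): Let $\Sigma_i=\Sigma(x_i,\tau_i)$ converge weakly. Its action is bounded, so $z_i=\sigma(x_i)$ is bounded. Pass to a subsequence such that $z_i\wk z=(q,p)$, $\tau_i\to\tau$, and $J_{z_i}z_i^+$ converges strongly. Then $\tilde z_i$ converges weakly to some $(\hat q,\hat p)$ with $\|\hat q-q\|_\infty\leq\ep\tau$. Put $A=dr(\hat q)\Pi_q$. By \eqref{retr} and \eqref{tang},
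$$\delta\Sigma_i^+\approx(1-\tau)A\,\delta z_i^+,\qquad\delta\Sigma_i^-\approx A\,\delta z_i^-.$$
Since $(1-\tau)(1+\tau/2)\leq1-\tau/2$, Lemma \ref{comm}(b) and \eqref{near} give
$$\|\delta\Sigma_i^+\|^2-\|\delta\Sigma_i^-\|^2\leq(1-\tau/2)^2\big(\|\delta z_i^+\|^2-\|\delta z_i^-\|^2\big)+o(1).$$
By \eqref{defect}, (C2) for $\sigma$ now implies (C2) for $\Sigma$.

\medskip\noindent
(C3): The derivative of $J_zz^+$ has finite rank, and $D\sigma^\pm\equiv(-c\pm1)GDq$. Hence $D\tilde q\equiv\alpha Dq$ and $D\tilde p\equiv-\beta GDq$, where
$$\alpha=1-\tau+\tau\,\tfrac{1+c}2,\qquad\beta=(1-\tau)c+\tau\,\tfrac{1+c}2.$$
By \eqref{near}, $dr(\tilde q)$ maps $T_q\Lambda_s$ isomorphically onto $T_{r(\tilde q)}\Lambda_s$. So \eqref{retr} gives (C3) with slope $\beta/\alpha$, which is $1$ if $\tau=1$ or $c=1$.
\end{proof}

From now on we use all chains.

\subsection{The Zero Section}\label{zero}
Let $\sigma$ be an oriented chain and let $\psi$ be a smooth section of $q^*E$ with compact zero set. Suppose that at each point $\nabla\psi=\Pi_qD\psi$ is a compact perturbation of a positive multiple of $-G_qDq$. The segment from $\nabla\psi$ to $-G_qDq$ then consists of Fredholm operators, and it orients $\det\nabla\psi$. Choose finitely many sections that span the cokernels along the zero set, also after restriction to $\partial P$. Adding a small generic combination of them to $\psi$, we obtain a compact oriented manifold of zeros near $\psi^{-1}(0)$. As usual, for a cycle its class in $\Omega_*(\Lambda_s)$ is independent of the choices and is invariant under bordisms of the pair $(\sigma,\psi)$.

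This applies to $\psi=p$. On $\{p=0\}$ the action is bounded and sequentially weakly continuous, so the zero set is compact by (C1) and (C2). The resulting homomorphism is $i^*$.

\section{Convex Hamiltonians}

In this section $H$ is as in Theorem \ref{filtered}, and $b$ is fixed.

\subsection{Legendre Transform}
The set $O$ has convex fibers and contains the zero section. If $(t,q,v)\in O$, then $H-p\cdot v$ is larger on some sphere $|p|=\rho$ than at $p=0$. The same is true for nearby $(t,q,v)$. By convexity these points also lie in $O$, and the maximum defining $L$ is attained inside the sphere. So $O$ is open and $L$ is continuous. The function $L$ is convex in $v$ and is bounded below by $-\max H(t,q,0)$. Moreover,
\begin{equation}\label{fenchel}
H(t,q,p)=\sup\{p\cdot v-L(t,q,v):(t,q,v)\in O\}.
\end{equation}
To see this, take a subgradient $v$ of $H$ at $p$, note that $\theta v$ lies in $O$ for $0\leq\theta<1$, and let $\theta\to1$.

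\begin{definition}
A \textbf{velocity} for a smooth map $\sigma=(q,p):P\to\Be$ is a smooth map $v:P\to C^0(S^1,\R^N)$ such that the points $(t,q(x)(t),v(x)(t))$ lie in $O$, and stay in a compact subset of $O$ as long as $\sigma(x)$ stays bounded. We put
$$\Psi=v-\dot q\in E'_q,\qquad u=\Pi_qB\Psi\in E_q,\qquad Z=\Psi^{-1}(0),$$
$$\ell=\int L(t,q,v)-\int p\cdot\Psi.$$
The velocity is \textbf{admissible} if $\sup\ell<b$ and $\sigma$ is bounded on each set $\{\ell\geq a\}$.
\end{definition}

By \eqref{fenchel}, for all $\mu\geq0$,
\begin{equation}\label{major}
\LL_H(q,p+\mu u)\leq\ell-\mu\|\Psi\|_{s-1}^2.
\end{equation}
We have $u=\Pi_q(Bv+q-Gq)$, and $B:C^0\to L^2_{1-s}$ is compact. So if $\sigma(x_i)$ converges weakly, then so does $u_i=u(x_i)$ along a subsequence. Lemmas \ref{comm} and \ref{para} and \eqref{tang} give
\begin{equation}\label{du}
\delta u_i\approx-G\delta q_i,\qquad Du\equiv-GDq.
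\end{equation}
Together with \eqref{defect}, this shows that wherever (C2) holds we have:

\medskip\noindent
$(*)$ If $\sigma(x_i)$ is bounded and $\Psi(x_i)\to0$, then a subsequence of $x_i$ converges to a point of $Z$.

\begin{lemma}\label{exist}
Every chain with $\sup\LL_H\circ\sigma<b$ has an admissible velocity.
\end{lemma}
\begin{proof}
By (C1) it is enough to find, for each $\ep>0$, a velocity with $\ell\leq\LL_H\circ\sigma+\ep$. Consider smooth time dependent vector fields $V$ on $M$ with values in $O$. We claim that for each $z=(q,p)\in\Be$ one of them satisfies
\begin{equation}\label{approx}
\int\big(p\cdot V(t,q)-L(t,q,V(t,q))\big)>\int H(t,q,p)-\ep.
\end{equation}
Choose countably many such fields $V_k$ whose values are dense in each fiber of $O$, and let $g_k(t)$ be the corresponding integrands. By \eqref{fenchel} and monotone convergence, $\int\max_{k\leq n}g_k>\int H-\ep$ for some $n$. Partition $S^1$ into measurable sets according to which $g_k$ is largest, and mollify their indicator functions. This gives a smooth partition of unity $\theta_k(t)$ with $\sum\int\theta_kg_k>\int H-\ep$. Since $L$ is convex, $V=\sum\theta_kV_k$ satisfies \eqref{approx}.

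For fixed $V$, both sides of \eqref{approx} are weakly continuous in $z$ on bounded sets. The intersection of $\Be$ with a closed ball is weakly compact. So each shell $\{n-1<\|q\|_s+\|p\|<n+1\}$ is covered by finitely many open subsets, on each of which a single $V$ works. Let $\chi_\nu$ be a smooth partition of unity subordinate to all these subsets, and let $V_\nu$ be the corresponding fields. Put $v=\sum\chi_\nu(\sigma)V_\nu(t,q)$. Only finitely many terms occur while $\sigma$ stays bounded, so $v$ is a velocity. The estimate for $\ell$ follows from the convexity of $L$.
\end{proof}

\subsection{Transversality}
Let $v$ be an admissible velocity for a chain $\sigma$. On $Z$ we have $\dot q=v$ and $\ell=\int L(t,q,\dot q)$. So $q$ maps $Z$ continuously to $\Lambda_H^{<b}$. Also $\ell$ is bounded below on $Z$, so $Z$ is compact by $(*)$.

We can arrange that $\Psi$ and $\Psi|_{\partial P}$ are transverse to zero. The elements $\Pi_qw$ with $w$ a smooth loop in $\R^N$ are dense in $E_q'$. So finitely many $\Pi_qw_k$ span the cokernels along $Z$. Let $\chi:P\to[0,1]$ be smooth and positive on $Z$, with $\sigma$ bounded on its support. For small $a_k$, the velocity
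$$v+\chi\sum a_k\Pi_qw_k$$
is admissible, since $\ell$ changes by a uniformly small amount. By $(*)$ its zero set lies in any prescribed neighborhood of $Z$. So the family is transverse to zero for small parameters, and Sard's theorem supplies a transverse member.

Now $Z$ is a compact manifold whose dimension is the index of $\sigma$. It is oriented as the zero set of $u$, by \eqref{du} and Section \ref{zero}. The map $q:Z\to C^1(S^1,M)$ is smooth, because $q$ and $\dot q=v$ are smooth maps to $C^0$. For a cycle $\sigma$ we put $j^*[\sigma]=[Z,q]\in\Omega_*(\Lambda_H^{<b})$.

\begin{lemma}\label{jstar}
The map $j^*$ is well defined and compatible with increasing $b$. Its composite with the map to $\Omega_*(\Lambda(M))$ is $i^*$.
\end{lemma}
\begin{proof}
Let $v_0,v_1$ be two transverse admissible velocities. Since $\ell$ is convex in $v$, the velocity $(1-\theta)v_0+\theta v_1$ on $P\times[0,1]$ is admissible. Perturb it as above, with $\chi$ multiplied by $\theta(1-\theta)$. This gives a bordism between the two zero sets. If $\sigma$ is a boundary, a transverse admissible velocity on the bounding chain shows that $[Z,q]=0$. So $j^*$ is well defined. An admissible velocity remains admissible when $b$ increases.

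For the last claim consider $\psi=(1-\theta)u+\theta p$ on $P\times[0,1]$. By Section \ref{zero} we need only show that its zero set is compact. At a zero, either $u=0$ or $p$ is a nonpositive multiple of $u$. In both cases $\ell\geq\int L(t,q,v)$, so $\sigma$ is bounded on the zero set. Any sequence of zeros therefore has a subsequence along which $\sigma$ converges weakly, $\theta_i\to\theta$, and $\theta\,\delta p_i\approx(1-\theta)G\delta q_i$. Then $\liminf\langle\delta p_i,G\delta q_i\rangle\geq0$, and (C2) applies.
\end{proof}

\subsection{Germs}
We now show that the class of a cycle is determined by an arbitrarily small neighborhood of $Z$.

\begin{definition}
A \textbf{germ} is a smooth map $\sigma:X\to\Be$ satisfying (C3) with slope $1$, together with an orientation and a velocity $v$, such that $Z$ is compact and $\ell<b$ on $Z$. The manifold $X$ may have boundary.
\end{definition}

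\begin{lemma}\label{local}
For a germ, $Z$ has a closed neighborhood $U$ on which (C2) holds and $v$ is admissible.
\end{lemma}
\begin{proof}
Near $Z$ the map $\sigma$ is bounded and $\sup\ell<b$. Since $Z$ is compact, it remains to prove (C2) on a closed neighborhood of one point. Work in a chart centered there, and let $T^\pm$ be the derivative of $\sigma^\pm$ at the center. Then $T^+$ is compact, while $T^-\equiv-2GDq$ has closed range and finite dimensional kernel. So there is a $\kappa>0$ with $\|T^-w_i\|\geq\kappa|w_i|-o(1)$ whenever $w_i\wk0$. Choose a small closed ball or half-ball on which the maps $\sigma^\pm-T^\pm$ are $\kappa/4$-Lipschitz.

Let $x_i$ be a sequence in this ball as in (C2). We may assume that $x_i\wk x$ in the chart and $|x_i-x|\to d$. Write
$$\sigma^\pm(x_i)=\sigma^\pm(x)+T^\pm(x_i-x)+e_i^\pm.$$
The $e_i^\pm$ converge weakly, and $\limsup\|\delta e_i^\pm\|\leq\limsup\|e_i^\pm\|\leq\kappa d/4$. Hence
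$$\limsup\|\delta\sigma^+(x_i)\|\leq\kappa d/4,\qquad\liminf\|\delta\sigma^-(x_i)\|\geq3\kappa d/4.$$
By \eqref{defect}, the hypothesis of (C2) forces $d=0$.
\end{proof}

Let $U$ be any closed neighborhood with the properties in Lemma \ref{local}. Let $f:X\to[0,1]$ be smooth, positive on $Z$ and zero outside $U$. On the open set $\{f>0\}$ define
$$\sigma_f=(q,p+\mu u),\qquad\mu=1/f-1.$$

\begin{lemma}\label{push}
The map $\sigma_f$ is a chain with $\sup\LL_H\circ\sigma_f<b$, and $v$ is an admissible velocity for it.
\end{lemma}
\begin{proof}
Passing from $\sigma$ to $\sigma_f$ leaves $\Psi$ unchanged and replaces $\ell$ by $\ell_f=\ell-\mu\|\Psi\|^2_{s-1}$. By \eqref{major}, $\LL_H\circ\sigma_f\leq\ell_f\leq\sup_U\ell<b$.

\medskip\noindent
(C1): Suppose that $\ell_f(x_i)$ is bounded below. Then $\sigma(x_i)$ and $\mu(x_i)\|\Psi(x_i)\|^2_{s-1}$ are bounded. If $\mu(x_i)\to\infty$ along a subsequence, then $(*)$ gives a limit point in $Z$ at which $f=0$, which is impossible. So $\mu(x_i)$ is bounded, and hence so is $\sigma_f(x_i)$. This proves (C1) and the assertion about $v$.

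\medskip\noindent
(C2): Let $\sigma_f(x_i)$ converge weakly. By the last paragraph we may assume that $\sigma(x_i)$ and $u_i$ converge weakly and that $\mu_i=\mu(x_i)\to\mu_\infty<\infty$. By \eqref{du},
$$\langle\delta(p_i+\mu_iu_i),G\delta q_i\rangle=\langle\delta p_i,G\delta q_i\rangle-\mu_\infty\|G\delta q_i\|^2+o(1).$$
So the hypothesis of (C2) for $\sigma_f$ implies that for $\sigma$. A subsequence of $x_i$ therefore converges, and $f=1/(1+\mu_\infty)>0$ at its limit.

\medskip\noindent
(C3): By \eqref{du}, this holds with slope $1+\mu$.
\end{proof}

Suppose that $X$ has no boundary. Then the class
$$[\sigma,v]=[\sigma_f]\in\Bord^{<b}_*(\Be,\LL_H)$$
does not depend on $U$ or $f$. Indeed, given two choices, apply Lemma \ref{push} to $X\times[0,1]$, the neighborhood $(U_0\cup U_1)\times[0,1]$ and the function $(1-\theta)f_0+\theta f_1$. We obtain the following properties.
\begin{itemize}
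\item[(i)] The class $[\sigma,v]$ is unchanged when $X$ is shrunk around $Z$. It is additive, and it vanishes on boundaries of germs.
\item[(ii)] If $\sigma$ is a straight cycle and $v$ is admissible, then $[\sigma,v]=[\sigma]$, since we may take $U=X$ and $f=1$.
\item[(iii)] If $\Psi$ is transverse to zero, then $j^*[\sigma,v]=[Z,q]$.
\end{itemize}

\subsection{The Filtered Isomorphism}
Call a germ transverse if $\Psi$ and $\Psi|_{\partial X}$ are transverse to zero.

\begin{lemma}\label{model}
Every smooth map $\gamma:Y\to\Lambda^{<b}_H$ from a compact oriented manifold, possibly with boundary, is the map $q|_Z$ of a transverse germ. The germ has no boundary if $Y$ has none.
\end{lemma}
\begin{proof}
On a small neighborhood $X$ of the zero section $Y\subset\gamma^*T\Lambda_s$, put
$$\sigma(y,\xi)=R(\gamma_y+\xi,-G\xi),\qquad v(y,\xi)=\Pi_q(\dot\gamma_y-\xi).$$
The plus coordinate of the argument of $R$ is $G\gamma_y$. So $D\sigma^+$ is compact by \eqref{retr}. Along $Y$, the map $Dq$ is the identity on the fibers of $X$, so $Dq$ is Fredholm near $Y$.

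The section $\Psi$ vanishes on $Y$. Since $\Pi(d\Pi)\Pi=0$, its derivative there in the fiber direction is $\xi\mapsto-\Pi_{\gamma_y}(\dot\xi+\xi)$. This is invertible by Lemma \ref{iso}. After shrinking $X$, therefore, $v$ is a velocity and $Z=Y$ is cut out transversely. On $Y$ we have $\ell=\int L(t,\gamma_y,\dot\gamma_y)<b$. We may take $X$ to deformation retract onto $Y$, and we give it the orientation that induces the given one on $Y$.
\end{proof}

\begin{lemma}\label{unique}
Two transverse germs without boundary that have the same oriented $Z$ and the same map $\gamma=q|_Z$ define the same class.
\end{lemma}
\begin{proof}
Call them $(\sigma_0,v_0)$ and $(\sigma_1,v_1)$. In each case the derivative of $\Psi$ identifies the normal bundle of $Z$ with $\gamma^*E'$. Using tubular neighborhoods, we may assume that both germs are defined on a neighborhood $X$ of the zero section of $\gamma^*E'$, and that along $Z$ both $D\Psi_0$ and $D\Psi_1$ are the projection onto the fiber. Put $\bar q=(1-\theta)q_0+\theta q_1$. For small $X$, define on $X\times[0,1]$
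$$\sigma=R\big((1-\theta)\sigma_0+\theta\sigma_1\big),\qquad v=dr(\bar q)\big((1-\theta)v_0+\theta v_1\big).$$
Then $D\sigma^+$ is compact by \eqref{retr}. By the chain rule,
$$\Psi=dr(\bar q)\big((1-\theta)\Psi_0+\theta\Psi_1\big).$$
So $\Psi$ vanishes on $Z\times[0,1]$, and its derivative there is again the projection onto the fiber. In particular $\nabla u$ is Fredholm there, and so is $Dq$ by \eqref{du}. On $Z\times[0,1]$ we have $q=\gamma$, $v=\dot\gamma$ and $\ell<b$.

After shrinking $X$ we thus have a transverse germ with zero set $Z\times[0,1]$ joining the two given germs. Their orientations match because they induce the same orientation of $Z$. Now apply (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtered}]
The set $\Lambda_H^{<b}$ is open in the Banach manifold $C^1(S^1,M)$, so its bordism groups can be defined using smooth maps. Send $[Y,\gamma]$ to the class of a transverse germ with zero set $(Y,\gamma)$. By Lemmas \ref{model} and \ref{unique} and by (i), this is a well defined homomorphism $\Omega_*(\Lambda_H^{<b})\to\Bord_*^{<b}(\Be,\LL_H)$. It is a right inverse of $j^*$ by (iii). Every class is represented by a straight cycle with a transverse admissible velocity, so it is a left inverse by (ii). The remaining assertions are in Lemma \ref{jstar}.
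\end{proof}

\section{Main Isomorphism}

\begin{proof}[Proof of Theorem \ref{main}]
By (H2) there are constants $C_n$ with $H\geq n|p|-C_n$ for $n=1,2,\dots$. Put
$$K=\sup_n(n|p|-C_n)\leq H.$$
This Hamiltonian is convex and satisfies (H1) and (H2). Since $\LL_H\leq\LL_K$ and only (C1) depends on the Hamiltonian, every chain for $K$ is a chain for $H$. We obtain maps
\begin{equation}\label{comp}
\Bord_*(\Be,\LL_K)\to\Bord_*(\Be,\LL_H)\xrightarrow{\ i^*\ }\Omega_*(\Lambda(M)).
\end{equation}
We have $\Lambda_K^{<\infty}=C^1(S^1,M)$, so the composite is an isomorphism by Theorem \ref{filtered}. Thus $i^*$ is split surjective.

Now assume (H3). It suffices to show that the first map in \eqref{comp} is onto. Let $\sigma:P\to\Be$ be a straight cycle for $H$. By (C1) there is a smooth $f:P\to[0,1]$ which equals $1$ where $\LL_H\circ\sigma\geq-C-1$, and on whose support $\sigma$ is bounded. On
$$W=\{(x,\theta)\in P\times[0,1]:1-\theta+\theta f(x)>0\}$$
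put $\lambda=1/(1-\theta+\theta f)$ and $\Sigma=(q,\lambda p)$. We check that $\Sigma$ is a chain for $H$.

\medskip\noindent
(C1): Where $\lambda>1$ we have $\LL_H\circ\sigma+C<-1$, and (H3) gives
$$\LL_H\circ\Sigma\leq\lambda(\LL_H\circ\sigma+C).$$
So a lower bound for $\LL_H\circ\Sigma$ bounds both $\lambda$ and $\sigma$.

\medskip\noindent
(C2): If $\Sigma(x_i,\theta_i)$ converges weakly, we may therefore assume that $\theta_i$ converges, that $\lambda_i\to\lambda_\infty<\infty$, and that $\sigma(x_i)$ converges weakly. Up to $o(1)$, rescaling multiplies $\langle\delta p_i,G\delta q_i\rangle$ by $\lambda_\infty$. So (C2) for $\sigma$ applies. The limit point lies in $W$ because $\lambda_\infty$ is finite.

\medskip\noindent
(C3): This holds with slope $\lambda$.

\medskip
Thus $\sigma$ is bordant to the cycle $\sigma_1=(q,p/f)$, defined on $\{f>0\}$. We finish by showing that $\sigma_1$ satisfies (C1) for $K$. We claim that for some $n$,
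\begin{equation}\label{linear}
\int p\cdot\dot q-n\int|p|\leq-\frac1n\qquad\text{on }\{0<f<1\}.
\end{equation}
Otherwise, for each $n$ there is a point $z_n=(q_n,p_n)$ in the image of this set violating \eqref{linear}. The $z_n$ are bounded, so $\int|p_n|\to0$. Along a subsequence $z_n\wk(q,0)$, and
$$\liminf\LL_H(z_n)\geq-\int H(t,q,0).$$
Letting $\lambda\to\infty$ in (H3) at $p=0$ shows that $H(t,q,0)\leq C$. This contradicts $\LL_H(z_n)<-C-1$ and proves the claim.

By \eqref{linear}, $\LL_K\circ\sigma_1\leq C_n-1/(nf)$ where $f<1$. So a lower bound for $\LL_K\circ\sigma_1$ bounds $1/f$, and hence bounds $\sigma_1$.
\end{proof}

\section{Sharpness of the Hypotheses}

\subsection{The Condition (H3)}

\begin{proof}[Proof of Theorem \ref{sharp}]
If (H3) holds, Theorem \ref{main} applies. Suppose it fails. Since $\Omega_{-1}(\Lambda(M))=0$, it is enough to show that $\Bord_{-1}$ is uncountable.

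After adding a constant we have $h(\rho)\geq c_0\rho^2$ with $c_0>0$. For each $n\geq1$ there are $\rho_n\geq0$ and $\lambda_n>1$ with
$$h(\lambda_n\rho_n)<\lambda_n(h(\rho_n)-n).$$
In particular $h(\rho_n)>n$, so $\rho_n\to\infty$. For large $n$ put $\rho_n'=\lambda_n\rho_n$ and $d_n=h(\rho_n')/\rho_n'\geq c_0\rho_n$. By Lagrange's four square theorem there is a $k_n\in\Z^m$ with $|k_n|^2=\lceil d_n^2\rceil$. Then $d_n\leq|k_n|\leq d_n+1/(2d_n)$, so
\begin{equation}\label{bar}
|k_n|\rho_n-h(\rho_n)\leq-n+\frac1{2c_0},\qquad|k_n|\rho_n'-h(\rho_n')\geq0.
\end{equation}
We restrict $n$ to an infinite set on which the $k_n$ are distinct.

We now use flat coordinates, in which $p\in L^2_{1-s}(S^1,\R^m)$. By Lemmas \ref{comm} and \ref{para}, weak convergence and (C3) keep their form in these coordinates. Write $\bar p$ for the mean of $p$, and let $Qp\in L^2_s$ be the function of mean zero with $B\partial_tQp=p-\bar p$. On $P_n=\{p:|\bar p|=\rho_n\}$ put
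$$\sigma_n(p)=(k_nt-\kappa_nQp,\ p),\qquad\kappa_n>0.$$
Then
$$\LL_H(\sigma_n(p))=k_n\cdot\bar p-\kappa_n\|p-\bar p\|^2-\int h(|p|).$$
This formula gives (C1) and (C2). Condition (C3) holds with slope $1/\kappa_n$. The operator $Dp$ is injective with cokernel spanned by $\bar p$, so $\sigma_n$ is an orientable cycle of index $-1$.

If $\|p-\bar p\|$ is small enough, then $\int h(|p|)\geq h(\rho_n)-1$. So for large $\kappa_n$ the action on $\sigma_n$ is at most $|k_n|\rho_n-h(\rho_n)+1$. This tends to $-\infty$ by \eqref{bar}. Hence $\sigma_I=\bigsqcup_{n\in I}\sigma_n$ is a cycle for every set of indices $I$.

To distinguish these cycles, take any chain $\sigma:P\to\Be$. On the part of $P$ where $q$ has homotopy class $k_n$, consider the equation
$$p(x)=\theta k_n/|k_n|,\qquad0\leq\theta\leq\rho_n'.$$
It is a Fredholm equation for $(x,\theta)$, whose index is one more than that of $\sigma$. At a solution the action is $|k_n|\theta-h(\theta)$, and $p$ ranges in a compact set. So the solution set is compact by (C1) and (C2).

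By \eqref{bar}, solutions with $\theta=0$ or $\theta=\rho_n'$ have action at least $-h(0)$. A bounded subset of $\Be$ meets only finitely many homotopy classes. So by (C1) there are no such solutions when $n$ is large. For a cycle of index $-1$, the number of solutions modulo $2$, after perturbation, is therefore defined for all large $n$. For a boundary it vanishes for all large $n$. We obtain a homomorphism
$$\Bord_{-1}(\Be,\LL_H)\to\prod_n\Z_2\Big/\bigoplus_n\Z_2.$$
On $\sigma_n$ there is exactly one solution. It has $\theta=\rho_n$ and is transverse. So $\sigma_I$ maps to the indicator function of $I$, and the homomorphism is onto an uncountable group.
\end{proof}

\subsection{The Endpoint $s=1$}\label{last}
In the polarization of \cite{Lip}, $T^-\Be_1$ is tangent to the fibers. Axiom (4) therefore says that $Dq$ is compact and $\nabla p$ is Fredholm. Axioms (1)--(3) are still equivalent to (C1) and (C2). However, $\int H$ is no longer weakly continuous.

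\begin{proof}[Proof of Theorem \ref{endpoint}]
(a) Let $\sigma$ be a cycle with $\sigma(x_0)=(q_0,p_0)$. Extend $H$ to all $\xi\in\R^N$ by $H(t,q,\xi)=H(t,q,\Pi_q\xi)$. Suppose that $H(t_0,q_0(t_0),\cdot)$ is not convex. Then there are $\xi_0,\eta\in\R^N$ and $\kappa>0$ such that
$$\Delta(t,q,\xi)=H(t,q,\xi)-\tfrac12H(t,q,\xi+\eta)-\tfrac12H(t,q,\xi-\eta)\geq\kappa$$
near $(t_0,q_0(t_0),\xi_0)$.

Choose a finite dimensional space $F$ of smooth loops in $\R^N$ such that $\Pi_{q_0}F$ spans the cokernel of $\nabla p$ at $x_0$. The implicit function theorem gives smooth maps $x(w)\in P$ and $e(w)\in F$, defined for $w$ near $p_0$ in $L^2(S^1,\R^N)$, with $x(p_0)=x_0$, $e(p_0)=0$ and
$$p(x(w))=\Pi_{q(x(w))}(w+e(w)).$$
Let $w_*$ equal $\xi_0$ on a short interval $I$ around $t_0$, and equal $p_0$ elsewhere. For an interval $I'\subset I$ of length $\ep^2$ put
$$w_i=w_*+1_{I'}\,\mathrm{sgn}(\sin 2\pi it)\,\eta,\qquad i=1,2,\dots$$
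Then $w_i\wk w_*$ and $\|w_i-w_*\|_{L^2}=\ep|\eta|$. Along a subsequence, $e(w_i)\to e$, and $z_i=\sigma(x(w_i))$ converges weakly to a point $z=(q,\Pi_q(w_*+e))$.

The derivative of $q(x(w))$ at $w_*$ is compact. So $\limsup_i\|\delta q_i\|_{1}=o(\ep)$ as $\ep\to0$, while $\limsup_i\|\delta p_i\|_{L^2}=O(\ep)$. It follows that
$$\limsup_i\Big|\int p_i\cdot\dot q_i-\int p\cdot\dot q\Big|=o(\ep^2).$$
On the other hand, $q_i$ and $e(w_i)$ converge uniformly, and the two signs equidistribute on $I'$. So
$$\int H(t,z)-\int H(t,z_i)\to\int_{I'}\Delta(t,q,\xi_0+e)\geq\kappa\ep^2,$$
provided $I$ was chosen short enough. Thus $\liminf\LL_H(z_i)>\LL_H(z)$ for small $\ep$, contrary to axiom (1).

The function $\frac12|p|^2+e^{-|p|^2}$ has a strict local maximum at $p=0$ in every fiber. So it has no nonempty cycles.

\medskip
(b) We use the classical lower semicontinuity theorem \cite{Dac}: if $F(t,q,p)$ is continuous and convex in $p$, then $\int F$ is lower semicontinuous under uniform convergence of $q$ and weak $L^2$ convergence of $p$. Consequently, if $H''-H'$ is convex in $p$ and bounded below, every cycle or bordism for $H'$ is one for $H''$. Decrease $c_0$ and increase $c_1$ so that this applies to $H-c_0|p|^2$ and to $c_1|p|^2-H$.

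Let $(q,p)$ be a cycle for $H$, and consider $(q,\lambda p)$ for $1\leq\lambda\leq c_1/c_0$. This family satisfies axiom (4). It satisfies (C1) because $H$ is convex and so obeys (H3). To check (C2), we may replace a convergent sequence $\lambda_i$ by its limit $\lambda$. This changes the action by $o(1)$, since $H$ is convex of quadratic growth. Then we apply lower semicontinuity to the last term of
$$\LL_H(q,\lambda p)=\lambda\LL_H(q,p)-\int\big(H(t,q,\lambda p)-\lambda H(t,q,p)\big).$$
So the family is a bordism for $H$.

For $\lambda=c_1/c_0$ we have $\LL_{c_0|p|^2}(q,\lambda p)=\lambda\LL_{c_1|p|^2}(q,p)$. So the far end of the bordism is a cycle for $c_0|p|^2$, and
$$\Bord_*(\Be_1,\LL_{c_0|p|^2})\to\Bord_*(\Be_1,\LL_H)$$
is onto. After rescaling the fibers, Theorem \ref{old} applies to the first group. Hence $\pi^*$ is onto for $H$. It is injective because intersection with $\{p=0\}$, defined as in Section \ref{zero} using the orientation of $\det\nabla p$, is a left inverse.
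\end{proof}

\end{document}
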